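\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\F}{\mathrm F}
\newcommand{\wh}{\widehat}

\title{Sub-Gaussian estimators of the mean of a random matrix:\\ a proof without trace inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Minsker showed that the mean of a random matrix whose entries have only two finite moments can be estimated with sub-Gaussian accuracy in the operator norm. His argument rests on Lieb's concavity theorem. We prove the same inequality, with the same assumptions and constants, by applying Hadamard's three-lines theorem to one scalar function. The proof takes about a page and uses no matrix analysis beyond the spectral theorem. We also give a short proof of Minsker's bound for the associated M-estimator. It avoids chaining, and as a result the requirement $n\gtrsim d^2$ on the sample size disappears.

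\medskip
\noindent\emph{MSC:} Primary 60B20, 62G35; secondary 62H12.

\noindent\emph{Keywords:} random matrix, heavy tails, concentration inequality, three-lines theorem.
\end{abstract}

\section{Introduction}

Suppose that we observe independent self-adjoint random matrices $Y_1,\ldots,Y_n\in\mathbb C^{d\times d}$ with square integrable entries, and want to estimate $\frac1n\sum_j\E Y_j$ in the operator norm. Covariance estimation and matrix completion both lead to this problem. With so few moments, the sample mean need not satisfy an exponential deviation bound. Minsker \cite{minsker} proved that such a bound does hold once the eigenvalues of each observation are shrunk by a suitable function. The purpose of this paper is to give an elementary and self-contained proof of his theorem.

For scalars the theorem is immediate, because the exponential of a sum of independent terms is a product of independent factors. For matrices this fails, and the usual remedy is a deep inequality for the trace of the exponential of the sum. We never form that exponential. Instead, we view the sum as the \emph{derivative at zero} of a product of independent factors,
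\[
\sum_{j=1}^n (X_j-B_j)=F'(0),\qquad F(z)=e^{zX_n}e^{-zB_n}\cdots e^{zX_1}e^{-zB_1},
\]
where the $X_j$ are the shrunken observations and the $B_j$ are nonrandom. This product is unitary on the line $\re z=0$. On the line $\re z=1/2$ its second moment is bounded one factor at a time, as in the scalar case. The maximum principle converts these two facts into a tail bound for $F'(0)$.

\subsection{Overview of the previous work}

The estimators considered here are matrix versions of Catoni's estimator of a univariate mean \cite{catoni}. Exponential inequalities for sums of random matrices go back to Ahlswede and Winter \cite{aw}, who used the Golden--Thompson inequality. Oliveira \cite{oliveira} refined their method by subtracting a nonrandom compensator from each summand, a device that we also use. Tropp \cite{tropp} obtained general bounds with sharp constants from Lieb's theorem \cite{lieb} that $A\mapsto\tr\exp(H+\log A)$ is concave. This is the route taken in \cite{minsker}, and it remains the standard one \cite{troppicm}. Short derivations of Lieb's theorem are known, but they start from other substantial results, such as joint convexity or monotonicity of the quantum relative entropy \cite{tropplieb,carlenlieb}.

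Complex analysis has a long history in this subject; see \cite{lieb,epstein,ruskai}. The work closest to ours is that of Sutter, Berta and Tomamichel \cite{sbt}, from which we take the idea of studying a product $\prod_k e^{zH_k}$ on a strip. They combine the Stein--Hirschman interpolation theorem for Schatten norms with the Lie--Trotter formula to obtain a Golden--Thompson inequality for many matrices. Inequalities of this type have since been used to prove concentration bounds, notably for Markov chains \cite{glss,kachaiev}.

Our argument differs in the order of the steps. We first test the product against the top eigenvector of the sum and average over the event whose probability is to be bounded, much as one tests against a dual element in the proof of the Riesz--Thorin theorem. Only then do we interpolate. At that point a single scalar function is left, and the classical three-lines theorem suffices. Schatten norm interpolation, Hirschman's kernel, the Lie--Trotter formula and the trace exponential are all unnecessary. The statements of Lemma \ref{lem:main} and Proposition \ref{prop:mgf} below follow from the results of \cite{tropp}; it is their proofs that we believe to be new.

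For the M-estimator, the analysis in \cite{minsker} uses generic chaining over a ball of matrices and requires $n\gtrsim d^2+t$, where $t$ is the confidence parameter. Minsker and Wei \cite{mw}, who treat U-statistics and a particular bounded influence function, require $n\gtrsim \mathrm r\,t$, where $\mathrm r\le d$ is the effective rank of $\E(Y-\E Y)^2$. The argument given here needs only $n\gtrsim t$.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and lists the tools. Section \ref{sec:main} states the results, and Section \ref{sec:dev} contains the whole proof of the main theorem. Section \ref{sec:shift} treats the M-estimator, with one deterministic estimate deferred to the appendix. No result of \cite{minsker} is used in the proofs. References to numbered statements of that paper follow its arXiv version.

\section{Preliminaries}\label{sec:prelim}

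\subsection{Definitions and notation}

We write $\|A\|$ and $\|A\|_\F$ for the operator and Frobenius norms of a matrix, and $\|v\|_2$ for the Euclidean norm of a vector. For self-adjoint matrices, $\lmax(A)$ is the largest eigenvalue, and $A\preceq B$ means that $B-A$ is nonnegative definite. A Borel function acts on a self-adjoint matrix through its eigenvalues. In particular,
\[
(e^{zA})^\ast=e^{\bar zA}\quad\text{and}\quad\|e^{zA}\|\le e^{|\re z|\,\|A\|},\qquad z\in\mathbb C.
\]
The \emph{top eigenvector} of $A$ is the first nonzero column, scaled to unit length, of the orthogonal projector onto the eigenspace of $\lmax(A)$. This convention only serves to make the choice measurable.

\subsection{Tools from linear algebra and complex analysis}

The main theorem needs two facts. The first follows by diagonalizing $A$.

\begin{fact}\label{fact:transfer}
If $A$ is self-adjoint and $g_1\le g_2$ on the spectrum of $A$, then $g_1(A)\preceq g_2(A)$.
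\end{fact}

The second is Hadamard's three-lines theorem \cite[Theorem 12.8]{rudin}, differentiated at the edge of the strip. We recall the proof.

\begin{fact}\label{fact:lines}
Let $f$ be an entire function that is bounded on the strip $0\le\re z\le 1/2$, and let $K>0$. Suppose that
\[
f(0)=1,\qquad |f(z)|\le1\ \text{ if }\re z=0,\qquad |f(z)|^2\le K\ \text{ if }\re z=1/2 .
\]
Then $\re f'(0)\le\log K$.
\end{fact}
\begin{proof}
For $\varepsilon>0$, the function $f(z)K^{-z}e^{\varepsilon z^2}$ has modulus at most $e^{\varepsilon/4}$ on both lines and vanishes at infinity in the strip. By the maximum principle, the same bound holds throughout the strip. Letting $\varepsilon\to0$ gives $\re f(x)\le K^x$ for $0\le x\le1/2$. The two sides agree at $x=0$, so their derivatives there satisfy the same inequality.
\end{proof}

The next standard fact \cite{bhatia,carlen} and Brouwer's fixed point theorem are used only in part (b) of Theorem \ref{th:M}.

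\begin{fact}\label{fact:convex}
If $\Psi:\mathbb R\to\mathbb R$ is convex and continuously differentiable, then $A\mapsto\tr\Psi(A)$ is convex and differentiable on the self-adjoint matrices, with gradient $\Psi'(A)$.
\end{fact}

\section{Main results}\label{sec:main}

Throughout, $\psi:\mathbb R\to\mathbb R$ is a Borel function satisfying Catoni's condition
\begin{equation}\label{eq:psi}
-\log(1-x+x^2/2)\le\psi(x)\le\log(1+x+x^2/2),\qquad x\in\mathbb R .
\end{equation}
Two estimators are studied in \cite{minsker}. For a parameter $\theta>0$, the first is the average
\[
\wh T^{(0)}_\theta=\frac1{n\theta}\sum_{j=1}^n\psi(\theta Y_j).
\]
The second, defined for nondecreasing $\psi$, is a self-adjoint solution $\wh T^\ast_\theta$ of
\begin{equation}\label{eq:M}
\sum_{j=1}^n\psi\bigl(\theta(Y_j-\wh T^\ast_\theta)\bigr)=0 .
\end{equation}
For identically distributed observations, their performance can be summarized as follows.

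\begin{thm}
Let $Y_1,\ldots,Y_n$ be i.i.d.\ copies of a self-adjoint random matrix $Y$, and let $t>0$.
\begin{enumerate}
\item If $\sigma^2\ge\|\E Y^2\|$ and $\theta=\sigma^{-1}\sqrt{2t/n}$, then with probability at least $1-2de^{-t}$,
\[
\bigl\|\wh T^{(0)}_\theta-\E Y\bigr\|\le\sigma\sqrt{2t/n}.
\]
\item Let $\psi$ be nondecreasing and operator Lipschitz with constant $L$, and let $n\ge CLt$ for a large absolute constant $C$. If $\sigma_0^2\ge\|\E(Y-\E Y)^2\|$ and $\theta=\sigma_0^{-1}\sqrt{2t/n}$, then with probability at least $1-3de^{-t}$,
\[
\bigl\|\wh T^{\ast}_\theta-\E Y\bigr\|\le\tfrac{12}5\,\sigma_0\sqrt{2t/n}.
\]
\end{enumerate}
\end{thm}

The first part is a special case of the main theorem, Theorem \ref{th:main} below. The second is contained in Theorem \ref{th:M}.

\subsection{Deviation bounds}\label{sec:dev}

Everything rests on the following lemma.

\begin{lemma}\label{lem:main}
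Let $X_1,\ldots,X_n\in\mathbb C^{d\times d}$ be independent self-adjoint random matrices, and let $B_1,\ldots,B_n$ be nonrandom self-adjoint matrices such that $\E e^{X_j}\preceq e^{B_j}$. Set $S=\sum_{j=1}^n(X_j-B_j)$. Then
\[
\Pr\bigl(\lmax(S)\ge s\bigr)\le d\,e^{-s}\qquad\text{for all }s\in\mathbb R .
\]
\end{lemma}
\begin{proof}
Define
\[
M_j(z)=e^{zX_j}e^{-zB_j},\qquad F(z)=M_n(z)\cdots M_1(z).
\]
Then $F(0)=I$, $F'(0)=S$, and $F(z)$ is unitary when $\re z=0$. When $\re z=1/2$ we have $z+\bar z=1$, so
\[
\E\,M_j(z)^\ast M_j(z)=e^{-\bar zB_j}\bigl(\E e^{X_j}\bigr)e^{-zB_j}\preceq e^{-\bar zB_j}e^{B_j}e^{-zB_j}=I .
\]
Hence $\E\|M_j(z)C\|_\F^2\le\|C\|_\F^2$ for every fixed matrix $C$. By independence we may remove the factors one at a time, starting from $M_n$, to get
\begin{equation}\label{eq:product}
\E\|F(z)C\|_\F^2\le\|C\|_\F^2\qquad\text{if }\re z=1/2 .
\end{equation}

Fix $R>0$, and let $p$ be the probability of the event $\mathcal A=\{\lmax(S)\ge s,\ \max_j\|X_j\|\le R\}$. We may assume that $p>0$. Let $v$ be the top eigenvector of $S$, and put
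\[
f(z)=\E\bigl[\,v^\ast F(z)\,v\bigm|\mathcal A\,\bigr].
\]
On $\mathcal A$ we have $\|F(z)\|\le e^{c|\re z|}$ with the constant $c=nR+\sum_j\|B_j\|$. So $f$ is entire, is bounded on the strip, and can be differentiated under the expectation. Thus
\[
f(0)=1,\qquad f'(0)=\E[\lmax(S)\mid\mathcal A]\ge s .
\]
On the line $\re z=0$, unitarity gives $|f(z)|\le1$. On the line $\re z=1/2$, Jensen's inequality and \eqref{eq:product} with $C=I$ give
\[
|f(z)|^2\le\E\bigl[\|F(z)\|_\F^2\bigm|\mathcal A\bigr]\le d/p .
\]
Fact \ref{fact:lines} now yields $s\le\log(d/p)$, that is, $p\le de^{-s}$. Let $R\to\infty$.
\end{proof}

We can now prove Minsker's main theorem \cite[Theorem 3.1]{minsker}.

\begin{theorem}\label{th:main}
Let $Y_1,\ldots,Y_n\in\mathbb C^{d\times d}$ be independent self-adjoint random matrices with square integrable entries, and let $\sigma_n^2\ge\bigl\|\sum_{j=1}^n\E Y_j^2\bigr\|$. Then for all $\theta>0$ and $t>0$,
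\[
\Pr\Biggl(\Biggl\|\sum_{j=1}^n\Bigl(\frac1\theta\psi(\theta Y_j)-\E Y_j\Bigr)\Biggr\|\ge t\sqrt n\Biggr)\le2d\exp\Bigl(-\theta t\sqrt n+\frac{\theta^2\sigma_n^2}2\Bigr).
\]
\end{theorem}

\begin{remark}\label{rem:iid}
The choice $\theta=t\sqrt n/\sigma_n^2$ gives the sub-Gaussian bound $2d\exp(-nt^2/(2\sigma_n^2))$. The choice $\theta=\sqrt n/\sigma_n^2$, which does not involve $t$, gives the sub-exponential bound $2d\exp(-n(2t-1)/(2\sigma_n^2))$. In the i.i.d.\ case, taking $\sigma_n^2=n\sigma^2$ and replacing $t$ by $\sigma\sqrt{2t}$ in the first of these gives part 1 of the summary above.
\end{remark}

\begin{proof}
Fix a sign, and set
\[
X_j=\pm\psi(\theta Y_j),\qquad B_j=\pm\theta\,\E Y_j+\frac{\theta^2}2\E Y_j^2 .
\]
Condition \eqref{eq:psi} says that $e^{\pm\psi(x)}\le1\pm x+x^2/2$. Together with $1+x\le e^x$ and Fact \ref{fact:transfer}, it gives
\[
\E e^{X_j}\preceq I+B_j\preceq e^{B_j}.
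\]
Moreover,
\[
\pm\sum_{j=1}^n\bigl(\psi(\theta Y_j)-\theta\,\E Y_j\bigr)\preceq\sum_{j=1}^n(X_j-B_j)+\frac{\theta^2\sigma_n^2}2\,I .
\]
By Lemma \ref{lem:main} with $s=\theta t\sqrt n-\theta^2\sigma_n^2/2$, the largest eigenvalue of the left side is at least $\theta t\sqrt n$ with probability at most $de^{-s}$. Add the bounds for the two signs.
\end{proof}

\begin{remark}
The proof is unchanged if $x^2/2$ in \eqref{eq:psi} is replaced by $c|x|^\alpha$ with $1<\alpha\le2$. The term $\theta^2\sigma_n^2/2$ then becomes $c\,\theta^\alpha\|\sum_j\E|Y_j|^\alpha\|$, which recovers \cite[Theorem 3.3]{minsker}.
\end{remark}

\subsection{The moment generating function}

Although the trace exponential was not needed above, the method bounds it as well. One only has to replace the top eigenvector by a different weight. This subsection is not used in the rest of the paper.

\begin{proposition}\label{prop:mgf}
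In the setting of Lemma \ref{lem:main}, $\E\tr e^{S+H}\le\tr e^H$ for every nonrandom self-adjoint matrix $H$.
\end{proposition}
\begin{proof}
Let $T=S+H$, let $\chi$ be the indicator of $\{\max_j\|X_j\|\le R\}$, and take $R$ so large that $m=\E[\chi\tr e^T]>0$. The function
\[
f(z)=m^{-1}\,\E\bigl[\chi\tr\bigl(e^{(1-z)T}F(z)e^{zH}\bigr)\bigr]
\]
is entire and bounded on the strip. It satisfies $f(0)=1$, and $f'(0)=0$ because $-T+S+H=0$. Splitting off a factor $e^{T/2}$ and using the Cauchy--Schwarz inequality, we get
\[
|f(z)|^2\le m^{-1}\,\E\bigl[\chi\,\|e^{(1/2-z)T}F(z)e^{zH}\|_\F^2\bigr].
\]
If $\re z=0$, the right side equals $1$. If $\re z=1/2$, it is at most $m^{-1}\tr e^H$ by \eqref{eq:product}. Fact \ref{fact:lines} gives $m\le\tr e^H$, and we let $R\to\infty$.
\end{proof}

With $X_j,B_j$ as in the proof of Theorem \ref{th:main} and $H=\frac{\theta^2}2\sum_j\E Y_j^2$, this gives both inequalities of \cite[Lemma 3.1]{minsker}. With $B_j=\log\E e^{X_j}$ and $H=\sum_jB_j$, it gives Tropp's subadditivity lemma \cite[Lemma 3.4]{tropp}.

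\section{Bounds in terms of the centered variance}\label{sec:shift}

In this section $Y_1,\ldots,Y_n$ are i.i.d.\ copies of $Y$. As in \cite[Section 6.2]{minsker}, we impose one more condition on $\psi$.

\begin{assumption}\label{ass:lip}
The function $\psi$ satisfies \eqref{eq:psi}, and $\|\psi(A)-\psi(B)\|\le L\|A-B\|$ for all self-adjoint $A,B\in\mathbb C^{d\times d}$.
\end{assumption}

Since \eqref{eq:psi} forces $\psi'(0)=1$, we have $L\ge1$. The solutions of \eqref{eq:M} are the fixed points of the gradient step
\[
\Phi_\theta(T)=T+\frac1{n\theta}\sum_{j=1}^n\psi\bigl(\theta(Y_j-T)\bigr).
\]

\subsection{The M-estimator}

We need a bound on $\Phi_\theta(T)$ that is uniform in $T$. The following deterministic lemma reduces this to a bound on one random matrix that does not depend on $T$. Set
\[
r(x)=\psi(x)-x,\qquad h(x)=\min(x^2,1/100).
\]

\begin{lemma}\label{lem:det}
Let Assumption \ref{ass:lip} hold. Let $W,S$ be self-adjoint matrices and $v$ a unit vector, and put $s=\|S\|$, $q=v^\ast h(W)v$. Then
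\[
\bigl|v^\ast\bigl(r(W-S)-r(W)\bigr)v\bigr|\le\frac56\,q+\frac{s^2}2+s\bigl(42\sqrt q+200Lq\bigr).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:det}.
\end{proof}

\begin{theorem}\label{th:M}
Let Assumption \ref{ass:lip} hold. Let $\sigma_0,t>0$ satisfy
\[
\sigma_0^2\ge\|\E(Y-\E Y)^2\|\qquad\text{and}\qquad\kappa:=70\sqrt{Lt/n}\le1/6,
\]
and set $\theta=\sigma_0^{-1}\sqrt{2t/n}$. With probability at least $1-3de^{-t}$, both of the following hold.
\begin{enumerate}
\item[(a)] For every self-adjoint $T$,
\[
\|\Phi_\theta(T)-\E Y\|\le2\sigma_0\sqrt{\frac{2t}n}+\Bigl(\kappa+\frac\theta2\|T-\E Y\|\Bigr)\|T-\E Y\| .
\]
\item[(b)] If $\psi$ is nondecreasing, then \eqref{eq:M} has a solution, and every solution satisfies
\[
\|\wh T^\ast_\theta-\E Y\|\le\frac{12}5\,\sigma_0\sqrt{\frac{2t}n}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is the bound of \cite[Corollary 6.1]{minsker}, now without the condition $n\gtrsim d^2$. The dimension enters only through the failure probability. The absolute constant in our condition on $n$ is large, and we have not tried to optimize it.
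\end{remark}

\begin{proof}
Put $a=2t/n$ and $W_j=\theta(Y_j-\E Y)$, so that $\E W_j=0$ and $\E W_j^2\preceq aI$. Define
\[
G(S)=S+\frac1n\sum_{j=1}^n\psi(W_j-S).
\]
Then $\theta(\Phi_\theta(T)-\E Y)=G(\theta(T-\E Y))$. We claim that with probability at least $1-3de^{-t}$,
\begin{equation}\label{eq:event}
\|G(0)\|\le a\qquad\text{and}\qquad\frac1n\sum_{j=1}^nh(W_j)\preceq\frac{6a}5\,I .
\end{equation}
The first bound fails with probability at most $2de^{-t}$, by Remark \ref{rem:iid} applied to $Y_j-\E Y$. For the second, $e^y\le1+1.1y$ on $[0,0.1]$ implies $e^{10h(x)}\le1+11x^2$. So Lemma \ref{lem:main} applies with $X_j=10h(W_j)$ and $B_j=11aI$. It shows that $10\sum_jh(W_j)\preceq(11na+t)I\preceq12naI$ with probability at least $1-de^{-t}$.

The rest of the proof is deterministic and takes place on the event \eqref{eq:event}. Observe that
\[
G(S)-G(0)=\frac1n\sum_{j=1}^n\bigl(r(W_j-S)-r(W_j)\bigr).
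\]
Apply Lemma \ref{lem:det} to each term, use the concavity of the square root, and take the supremum over $v$. With $s=\|S\|$, this gives
\begin{equation}\label{eq:G}
\|G(S)\|\le2a+\frac{s^2}2+s\Bigl(42\sqrt{6a/5}+240La\Bigr)\le2a+\Bigl(68\sqrt{Lt/n}+\frac s2\Bigr)s .
\end{equation}
The last step uses $L\ge1$ and $\sqrt{Lt/n}\le1/420$. Dividing by $\theta$ proves (a).

For (b), suppose that $s\le3a$. Then $s/2\le2\sqrt{Lt/n}$, and \eqref{eq:G} gives $\|G(S)\|\le2a+s/6$. Therefore the continuous map $G$ sends the ball $\{\|S\|\le12a/5\}$ into itself, and has a fixed point there by Brouwer's theorem. The same inequality excludes fixed points with $12a/5<\|S\|\le3a$. By Fact \ref{fact:convex}, the fixed points are the minimizers of the convex function $S\mapsto\sum_j\tr\Psi(W_j-S)$, where $\Psi'=\psi$. They form a convex set, so all of them lie in the ball. Dividing by $\theta$ proves (b).
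\end{proof}

\subsection{The adaptive iteration}

Part (a) also yields the guarantee of \cite[Theorem 6.2]{minsker} for the iterates of $\Phi_\theta$, tuned by Lepski's method \cite{lepski}. The construction and the deduction below follow that paper.

Now let $\sigma_0^2=\|\E(Y-\E Y)^2\|$, and suppose that we know bounds $0<\sigma_{0,\min}\le\sigma_0\le\sigma_{0,\max}$ and $\sigma_{\max}\ge\|\E Y^2\|^{1/2}$. Put
\[
b=\sqrt{2t/n},\qquad\sigma_{0,l}=2^l\sigma_{0,\min},\qquad\mathcal J=\{l\in\mathbb Z:\ l\ge0,\ \sigma_{0,l}<2\sigma_{0,\max}\}.
\]
For $l\in\mathcal J$, define
\[
T_l^{(0)}=\wh T^{(0)}_{b/\sigma_{\max}},\qquad T_l^{(k)}=\Phi_{b/\sigma_{0,l}}\bigl(T_l^{(k-1)}\bigr),\qquad
\delta_l^{(k)}=b\Bigl[(1-6^{-k})\frac{12}5\sigma_{0,l}+6^{-k}\sigma_{\max}\Bigr].
\]
Let $l_k$ be the least $l\in\mathcal J$ such that $\|T_m^{(k)}-T_l^{(k)}\|\le2\delta_m^{(k)}$ for all $m>l$ in $\mathcal J$, and set $\wh T_k=T^{(k)}_{l_k}$.

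\begin{corollary}\label{cor:iter}
Let Assumption \ref{ass:lip} hold, and suppose that
\[
70\sqrt{\frac{Lt}n}+\frac b{2\sigma_0}\le\frac16\qquad\text{and}\qquad b\max\Bigl(\frac{24}5\sigma_{0,\max},\,\sigma_{\max}\Bigr)\le1 .
\]
Then with probability at least $1-(2+3|\mathcal J|)\,de^{-t}$,
\[
\|\wh T_k-\E Y\|\le3b\Bigl[(1-6^{-k})\frac{24}5\sigma_0+6^{-k}\sigma_{\max}\Bigr]\qquad\text{for all }k\ge0 .
\]
\end{corollary}

\begin{remark}
In \cite{minsker} the first condition has $1.1K\sqrt{(d^2+Lt)/n}$, for an unspecified absolute constant $K$, in place of $70\sqrt{Lt/n}$. Our failure probability is no larger than the one stated there, since $2+3|\mathcal J|\le8\log_2(2\sigma_{0,\max}/\sigma_{0,\min})$.
\end{remark}

\begin{proof}
Let $\bar l$ be the least $l\in\mathcal J$ with $\sigma_{0,l}\ge\sigma_0$; then $\sigma_{0,\bar l}\le2\sigma_0$. With the stated probability, $\|T_l^{(0)}-\E Y\|\le\delta_l^{(0)}$ by Remark \ref{rem:iid}, and Theorem \ref{th:M}(a) holds with $\sigma_{0,l}$ in place of $\sigma_0$ for all $l\ge\bar l$ in $\mathcal J$. The second condition ensures that $\delta_l^{(k)}\le1$. The first condition and induction on $k$ then give
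\[
\|T_l^{(k)}-\E Y\|\le2b\sigma_{0,l}+\tfrac16\delta_l^{(k-1)}=\delta_l^{(k)},\qquad l\ge\bar l,\ k\ge1 .
\]
As $\delta_l^{(k)}$ is nondecreasing in $l$, it follows that $l_k\le\bar l$. Hence $\|\wh T_k-T_{\bar l}^{(k)}\|\le2\delta_{\bar l}^{(k)}$, and $\|\wh T_k-\E Y\|\le3\delta_{\bar l}^{(k)}$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:det}}\label{app:det}

We first check that
\begin{equation}\label{eq:r}
|r(x)|\le\min\bigl(2|x|,\ x^2/2,\ |x|^3/3\bigr).
\end{equation}
The first bound holds because $|\psi(x)|\le\log(1+|x|+x^2/2)\le|x|$. The second follows from \eqref{eq:psi} and $\log(1+y)\le y$. For the third, let $g(x)=x-\log(1+x+x^2/2)$. Condition \eqref{eq:psi} reads $g(-x)\le r(x)\le-g(x)$, while $g(0)=0$ and $0\le g'(x)=x^2/(1+(1+x)^2)\le x^2$.

Write $v=u+w$, where $u$ is the orthogonal projection of $v$ onto the span of the eigenvectors of $W$ with eigenvalues in $[-1/10,1/10]$. Put $\xi=\|Wu\|_2$ and $\eta=\|w\|_2/10$. Then
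\[
q=\xi^2+\eta^2,\qquad\xi\le1/10,\qquad\|W^2u\|_2\le\xi/10 .
\]
Let $A=W-S$ and $D=r(A)-r(W)$. We estimate the three terms of $v^\ast Dv=u^\ast Du+2\re(w^\ast Du)+w^\ast Dw$.

For the first term, apply the quadratic bound in \eqref{eq:r} to $r(A)$ and the cubic bound to $r(W)$:
\[
|u^\ast Du|\le\frac12\|Au\|_2^2+\frac{\xi^2}{30}\le\frac12(\xi+s)^2+\frac{\xi^2}{30}=\frac8{15}\xi^2+s\xi+\frac{s^2}2 .
\]

For the second, note that $w^\ast r(W)u=0$. By \eqref{eq:r} we can write $r(x)=\rho(x)x$ with $|\rho(x)|\le\min(2,|x|/2)$. Therefore
\[
\|r(A)u\|_2\le\|\rho(A)Wu\|_2+\|\rho(A)Su\|_2\le\frac12\|AWu\|_2+2s\le\frac12\Bigl(\frac\xi{10}+s\xi\Bigr)+2s\le\frac{\xi+41s}{20},
\]
and so $2|w^\ast Du|\le\xi\eta+41s\eta$.

For the third, Assumption \ref{ass:lip} gives $\|D\|\le(L+1)s\le2Ls$, so $|w^\ast Dw|\le200Ls\eta^2$.

It remains to add the three bounds. Since $\xi\eta\le\frac3{10}\xi^2+\frac56\eta^2$, we have $\frac8{15}\xi^2+\xi\eta\le\frac56q$. Finally, $\xi+41\eta\le42\sqrt q$ and $\eta^2\le q$. \qed

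\end{document}
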